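\documentclass[preprint]{elsarticle}

\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{definition}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}
\newcommand{\alg}[1]{\mbox{\sf #1}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Reduction from Long Directed Cycle to $k$-Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\sc Long Directed Cycle (LDC)} is the problem of deciding whether a digraph
$G$ has a simple cycle with $k$ or more vertices. Zehavi showed that a
{\sc $k$-Path} algorithm with running time $t(G,k)$ yields an {\sc LDC}
algorithm with running time $O^*(\max\{t(G,2k),4^{k+o(k)}\})$ in the
deterministic setting, and $O^*(\max\{t(G,2k),4^k\})$ in the randomized one.
We give a short proof of this theorem from a single fact: deleting $k$
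consecutive vertices from a shortest solution leaves a shortest path of the
remaining graph.
\end{abstract}

\end{frontmatter}

\section{Introduction}

An instance of {\sc Long Directed Cycle (LDC)} consists of a digraph $G=(V,E)$
and an integer $k$. The goal is to decide whether there is a {\em solution},
that is, a simple cycle with $k$ or more vertices. In {\sc $k$-Path}, the goal
is to decide whether there is a simple path with exactly $k$ vertices from one
given vertex to another. What makes {\sc LDC} harder to approach is that all
of its solutions may be far longer than $k$.

Zehavi \cite{zehavi} nevertheless reduced {\sc LDC} to {\sc $k$-Path}. If the
latter takes time $t(G,k)$, then the former takes time
$O^*(\max\{t(G,2k),4^{k+o(k)}\})$ deterministically, or
$O^*(\max\{t(G,2k),4^k\})$ with randomization.\footnote{Polynomial factors in
the size of the input are suppressed by $O^*$.} The reduction leaves short
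solutions to the {\sc $k$-Path} algorithm. For a long solution, it uses BFS in
a suitable induced subgraph to find a substitute for a piece with $k$ vertices.
The difficulty is to show that this substitute is long enough, and that it
misses the rest of the solution, whose size is unbounded.

This note gives a simpler proof of the theorem, including its space bounds. We
observe that {\em a shortest solution with $k$ consecutive vertices deleted is
a shortest path in the remaining graph}. Putting the substitute into this path
gives a shortest walk. Such a walk can neither be shorter than the path nor
repeat a vertex, and these are exactly the two properties required.

Gabow and Nie \cite{gabow} proved that {\sc LDC} is fixed-parameter tractable,
with running time $O^*(k^{O(k)})$. Representative families brought this down to
$O^*(8^{k+o(k)})$ \cite{fls}, and then to $O^*(6.75^{k+o(k)})$ \cite{flps,sz}.
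After Zehavi's reduction, Fomin {\em et al.}~\cite{stpath} obtained
deterministic time $O^*(4.884^k)$, also for long paths with prescribed ends.
For undirected graphs there is a short reduction based on edge contraction
\cite[Exercise~5.8]{book}. It does not carry over to digraphs, where a
contraction can create a cycle in an acyclic graph.

The algorithm below is Zehavi's, up to small changes; our contribution is its
analysis. The idea of taking a shortest solution, and having the substitute
avoid $k$ vertices next to the replaced piece, is due to Fomin, Lokshtanov and
Saurabh \cite{fls}. The proofs in \cite{fls,zehavi} locate the first point where
the solution meets the substitute, splice a new cycle there, and bound its
length from both sides to reach a contradiction. In \cite{zehavi} this is done
once for each of the two properties, with a case distinction, and under an
auxiliary hypothesis that excludes cycles of intermediate length. Our proof
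needs none of these steps.

Throughout, paths and cycles are directed and simple, while walks may repeat
vertices. For $U\subseteq V$, we write $G[U]$ for the subgraph induced on $U$,
and $G-U$ for $G[V\setminus U]$. We assume that $2\leq k\leq|V|$, since the
other cases are easy in polynomial time.

\section{Recovering Long Solutions by BFS}

This section contains all of the graph theory that we need. It shows that a
long solution can be detected in polynomial time, given a set $L$ that contains
the first $k$ vertices of a shortest solution and avoids the last $k$.

\begin{lemma}\label{lem:extend}
There is a deterministic polynomial-time algorithm \alg{Extend} that takes
$G$, $k$ and a set $L\subseteq V$, and has the following properties.
\begin{itemize}
\item It accepts only if $G$ has a solution.
\item Let $v_1\rightarrow\cdots\rightarrow v_m\rightarrow v_1$ be a shortest
solution, and suppose that $m\geq 2k$. Put $A=\{v_1,\ldots,v_k\}$ and
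$B=\{v_{m-k+1},\ldots,v_m\}$. If $A\subseteq L\subseteq V\setminus B$, then
the algorithm accepts.
\end{itemize}
\end{lemma}

\begin{algorithm}[!ht]
\caption{\alg{Extend}$(G,k,L)$}\label{alg:extend}
\begin{algorithmic}[1]
\FORALL{distinct $u,v\in L$ such that $u$ reaches $v$ in $G[L]$}
  \STATE Let $P$ be any shortest path from $u$ to $v$ in $G[L]$.
  \STATE Accept if $P$ has $k$ vertices, and $v$ reaches $u$ in $G$ after the
  inner vertices of $P$ are deleted.
\ENDFOR
\STATE Reject.
\end{algorithmic}
\end{algorithm}

\begin{proof}
See Algorithm~\ref{alg:extend}; each iteration consists of two runs of BFS. On
acceptance, $P$ and a return path from $v$ to $u$ form a solution. This proves
the first item.

For the second, note that
\begin{equation}\label{eq:shortest}
Q=v_1\rightarrow\cdots\rightarrow v_{m-k}
\quad\mbox{is a shortest path from $v_1$ to $v_{m-k}$ in $G-B$.}
\end{equation}
Indeed, the $k$ vertices of $B$ close any path in $G-B$ with these ends into a
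solution, and no solution has fewer than $m$ vertices.

The iteration with $u=v_1$ and $v=v_k$ finds a path $P$ with at most $k$
vertices, because $A\subseteq L$. This path lies in $G-B$, because
$L\subseteq V\setminus B$. Replacing the first $k$ vertices of $Q$ by $P$
therefore gives a walk $W$ in $G-B$ that has the same ends as $Q$ and is no
longer than $Q$. By (\ref{eq:shortest}), $W$ is a shortest walk, so it is
exactly as long as $Q$ and repeats no vertex. Hence $P$ has $k$ vertices, and
$B$ closes $W$ into a cycle that begins with $P$. The rest of this cycle is the
required return path.\qed
\end{proof}

It matters that the solution is shortest in all of $G$. Lemma~1 of the arXiv
version of \cite{zehavi} is stated for any long cycle that fits the given
partition, and needs this correction. For $k\geq3$, a cycle on $3k$ vertices
with the chord $v_1\rightarrow v_k$ and $L=\{v_1,\ldots,v_k\}$ satisfies its
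hypotheses, yet no shortest path in $G[L]$ has $k$ vertices. The main theorem
of \cite{zehavi} is unaffected, since the solution can be fixed before $L$ is
chosen.

\section{Choosing the Set $L$}

Lemma~\ref{lem:extend} constrains $L$ on only $2k$ vertices. As in
\cite{zehavi}, two standard tools supply such a set, one deterministic and one
randomized.

\begin{definition}
A family of subsets of an $n$-element set $V$ is {\em $(n,r)$-universal} if,
whenever $A,B\subseteq V$ are disjoint and $|A|+|B|=r$, some member $L$
satisfies $A\subseteq L\subseteq V\setminus B$.
\end{definition}

\begin{lemma}[Naor, Schulman and Srinivasan \cite{nss}]\label{lem:nss}
For $1\leq r\leq n$, an $(n,r)$-universal family can be listed deterministically
within $2^{r+o(r)}n^{O(1)}$ time and space.
\end{lemma}

\begin{obs}\label{obs:random}
Fix disjoint sets $A,B\subseteq V$, each of size $k$. Among $3\cdot4^k$
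independent, uniformly random subsets of $V$, some set $L$ satisfies
$A\subseteq L\subseteq V\setminus B$ with probability greater than $9/10$.
\end{obs}

\begin{proof}
Each set succeeds with probability $4^{-k}$, and
$(1-4^{-k})^{3\cdot4^k}\leq e^{-3}<1/10$.\qed
\end{proof}

\section{Completing the Reduction}

Algorithm~\ref{alg:reduce} looks for solutions with fewer than $2k$ vertices
using a given {\sc $k$-Path} algorithm $ALG$, and for the others using
\alg{Extend}. Its list $\mathcal{L}$ is empty if $|V|<2k$. Otherwise,
$\mathcal{L}$ is the $(|V|,2k)$-universal family of Lemma~\ref{lem:nss} when
$ALG$ is deterministic, and consists of the random sets of
Observation~\ref{obs:random}, drawn one at a time, when $ALG$ is randomized.

\begin{algorithm}[!ht]
\caption{\alg{Reduce}$(G,k,ALG)$}\label{alg:reduce}
\begin{algorithmic}[1]
\FORALL{$\ell\in\{k,\ldots,2k-1\}$ and $(v,u)\in E$}
  \STATE Accept if $ALG$ reports a path with $\ell$ vertices from $u$ to $v$.
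\ENDFOR
\FORALL{$L$ in $\mathcal{L}$}
  \STATE Accept if \alg{Extend}$(G,k,L)$ does.
\ENDFOR
\STATE Reject.
\end{algorithmic}
\end{algorithm}

As usual, randomized algorithms may err with probability at most $1/3$, and the
bounds $t$ and $s$ below are taken to be nondecreasing in $k$.

\begin{theorem}[Zehavi \cite{zehavi}]\label{thm:main}
Suppose that $ALG$ solves {\sc $k$-Path} with prescribed ends in time $t(G,k)$
and space $s(G,k)$.
\begin{itemize}
\item If $ALG$ is deterministic, then {\sc LDC} has a deterministic algorithm
with time $O^*(\max\{t(G,2k),4^{k+o(k)}\})$ and space
$O^*(\max\{s(G,2k),4^{k+o(k)}\})$.
\item If $ALG$ is randomized, then {\sc LDC} has a randomized algorithm with
time $O^*(\max\{t(G,2k),4^k\})$ and space $O^*(s(G,2k))$.
\end{itemize}
\end{theorem}

\begin{proof}
We run \alg{Reduce}. If $ALG$ is randomized, we answer each of the at most
$k|E|$ queries by a majority vote over $O(\log|V|)$ runs, so that all answers
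are correct with probability at least $9/10$. The time and space bounds follow
because $ALG$ is called polynomially often, with parameter below $2k$, and each
member of $\mathcal{L}$ costs polynomial time.

Suppose that all queries are answered correctly. Then the first loop accepts
exactly when some solution has fewer than $2k$ vertices, and the second loop
accepts only if a solution exists. It remains to treat the case where a
shortest solution has at least $2k$ vertices. Fix one, with the sets $A$ and
$B$ of Lemma~\ref{lem:extend}. Some $L$ in $\mathcal{L}$ satisfies
$A\subseteq L\subseteq V\setminus B$: always in the deterministic case, and
with probability greater than $9/10$ in the randomized case. For this $L$,
\alg{Extend} accepts. The total error probability in the randomized case is at
most $1/5$.\qed
\end{proof}

The space bounds in \cite{zehavi} are printed with $s(G,k)$, although the
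algorithm there calls $ALG$ with parameters up to $2k$. The printed form also
holds, as one sees by running the reduction with known {\sc $k$-Path}
algorithms.

\begin{corollary}
{\sc LDC} has a randomized algorithm with time $O^*(4^k)$ and polynomial space,
and a deterministic algorithm with time and space $O^*(4^{k+o(k)})$. In
particular, Theorem~\ref{thm:main} remains true with $s(G,k)$ in place of
$s(G,2k)$.
\end{corollary}

\begin{proof}
Williams' algorithm \cite{williams} solves {\sc $k$-Path} in randomized time
$O^*(2^k)$ and polynomial space. The ends are prescribed by restricting its
walk polynomial to walks from $u$ to $v$.

Nederlof's algorithm \cite[Theorem~1.1]{nederlof} computes the minimum weight
of a path with $k$ vertices in a digraph with word-size edge weights, in
deterministic time, and hence space, $O^*(2^{k+o(k)})$. To prescribe the ends,
give every edge weight $2$, and add new vertices $a,b$ with edges $(a,u)$ and
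$(v,b)$ of weight $1$. The minimum weight of a path with $\ell+2$ vertices is
then $2\ell$ exactly when $G$ has a path with $\ell$ vertices from $u$ to $v$.

Applying Theorem~\ref{thm:main} to these two algorithms gives the first
sentence of the corollary. Those bounds lie within the ones claimed in the
second sentence, whatever $t$ and $s$ are.\qed
\end{proof}

\end{document}
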